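# Parameterized Algorithms for Integer Programs with Bounded Subdeterminants and Two Nonzeros per Column or Row

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider integer linear programs (ILPs) whose constraint matrix has all subdeterminants bounded by $\Delta$ and has at most two nonzero entries in each column, or in each row. Fiorini, Joret, Weltge and Yuditsky solved both classes in polynomial time for fixed $\Delta$. They asked whether these programs are fixed-parameter tractable (FPT) in $\Delta$, and whether weighted stable set is FPT in the odd cycle packing number.

We obtain three results: (i) an FPT algorithm in $\Delta$ for two nonzeros per column, which answers this part of their question; (ii) an FPT reduction from two nonzeros per row to weighted stable set with odd cycle packing number at most $\log_2\Delta$, which shows that the two remaining parts are equivalent; (iii) an FPT algorithm in $p$ for the feasibility of ILPs whose rows have $1$-norm at most $2$ outside $p$ arbitrary columns. We do not settle the stable set question.

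All three results use an idea that Lassota and Ligthart applied to matchings: once the remainders of a few variables are fixed, the rest of the program depends convexly on these variables. For (i), we expose a variable backdoor to generalized matching. For (ii), we prove a convexity property of the transposed class by a rounding argument modulo $4$, and we show that no constant modulus gives full convexity there. For (iii), remainders modulo $2$ suffice.

## 1 Introduction

We consider integer linear programs with a sparse constraint matrix and ask how the time needed to solve them depends on the size of their subdeterminants. Our programs have the form

$$\min\{c^\top x \mid Ax\le b,\ l\le x\le u,\ x\in\mathbb Z^n\},\tag{G}$$

with $A\in\mathbb Z^{m\times n}$, integral $b$ and $c$, and integral or infinite bounds $l$ and $u$. Any row may also be required to hold with equality. The bounds do not count as rows of $A$. To solve (G) means to return an optimal solution or to report that the program is infeasible or unbounded.

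The matrix $A$ is *totally $\Delta$-modular* if all its square submatrices have determinant at most $\Delta$ in absolute value. It is conjectured that such programs can be solved in polynomial time for every fixed $\Delta$. This is classical for $\Delta=1$ and was proved for $\Delta=2$ by Artmann, Weismantel and Zenklusen [2]. See [9] for a recent account of the conjecture.

Our starting point is one of the main cases known for every $\Delta$. The *odd cycle packing number* $\operatorname{ocp}(G)$ is the largest number of vertex-disjoint odd cycles in a graph $G$.

**Theorem 1** (Theorems 1 and 2 in [10]). *For fixed $\Delta$, ILP (G) can be solved in strongly polynomial time if $A$ is totally $\Delta$-modular and has at most two nonzeros in each column or in each row. For fixed $k$, the same holds for the weighted stable set problem on graphs $G$ with $\operatorname{ocp}(G)\le k$.*

The degrees of these polynomials depend on $\Delta$ and $k$, and [10] leaves open whether FPT algorithms exist. This question has three parts: the column case, the row case and the stable set problem. The row case contains the stable set problem, since the edge-vertex incidence matrix of $G$ is totally $2^{\operatorname{ocp}(G)}$-modular [12].

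The degree grows for two separate reasons. One is the stable set algorithm, which enters only in the row case. The other is the treatment of coefficients outside $\{-1,0,1\}$. They are removed by enumerating the values of a few integer quantities, and each quantity has a range that grows with $n$.

We remove the second reason. Our model is the following result of Lassota and Ligthart on programs of the form

$$\min\{a^\top y+c^\top x\mid Ty+Mx=b,\ e\le y\le g,\ l\le x\le u,\ (y,x)\in\mathbb Z^{p+n}\}.\tag{T}$$

**Theorem 2** ([17]). *Let $T$ be an arbitrary integer matrix with $p$ columns, and let every column of the integer matrix $M$ have $1$-norm at most $2$. Then ILP (T) is FPT in $p$. With the randomized algorithm of [24] as a subroutine, the running time is $(\log p)^{O(p)}$ times a polynomial in the encoding length.*

Their proof shows that the cost of a cheapest perfect $z$-matching is convex on each class of vectors $z$ modulo $2$. After guessing $y$ modulo $2$, only a convex integer program in $p$ variables remains.

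For the row case we need the transposed situation,

$$\min\{a^\top y+c^\top x\mid Ty+Nx\le b,\ e\le y\le g,\ l\le x\le u,\ (y,x)\in\mathbb Z^{p+n}\},\tag{R}$$

where $T$ is again arbitrary. We call an integer matrix $N$ *octagonal* if each of its rows has $1$-norm at most $2$. Optimization over octagonal matrices is NP-hard already for $p=0$, because it includes stable set. Feasibility for $p=0$ can be decided in polynomial time [3, 16].

Guessing remainders to create convexity goes back to Cslovjecsek et al. [6]. It was developed by Eisenbrand and Rothvoss [8] and by Ligthart [19], and it led to FPT algorithms for 4-block programs [13, 15]. In these works the modulus is derived from a block structure, which an octagonal matrix need not have. Octagonal systems do have half-integral vertices, but Koutecký, Lassota and Ligthart [15] show that bounded fractionality alone does not suffice for the method.

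Other recent work enlarges the classes that are polynomial for fixed parameters [1, 14, 20]. Shi [25] gives an FPT algorithm for matrices that represent graphic matroids, parameterized by the number of disjoint imbalanced circuits. That number is not bounded in terms of $\Delta$, even for a single row.

### 1.1 Contributions

We answer the question of [10] in the column case.

**Theorem 3.** *ILP (G) can be solved in time $f(\Delta)\cdot(n+m)^{O(1)}$, for a computable function $f$, if $A$ is totally $\Delta$-modular and has at most two nonzeros in each column. A randomized algorithm achieves $f(\Delta)=(\log\Delta)^{O(\Delta)}$.*

Throughout, time counts arithmetic operations, including rounding, on numbers of polynomial encoding length. Theorem 3 follows quickly from Theorem 2 once the right variables are introduced. The row case needs a new convexity statement.

To state the result, we associate a graph $H(N)$ with an octagonal matrix $N$. It has a vertex for each column. For each row with two nonzero entries, we join the two corresponding vertices by a new path. This path has length $3$ if the entries have the same sign, and length $2$ otherwise.

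**Theorem 4.** *Let $N$ be octagonal and let $L$ be the encoding length of $(T\ N)$. ILP (R) can be solved in time $2^{O(p^2\log p)}L^{O(1)}$, given an oracle for the weighted stable set problem on $H(N)$.*

For example, (R) is FPT in $p$ plus the treewidth of $H(N)$, with unbounded domains and binary-encoded $T$. Some restriction on the entries of $N$ is needed here, since three global variables can already make a program with constant-size blocks NP-hard [7]. Our main application is the following.

**Corollary 5.** *Let $A$ be totally $\Delta$-modular with at most two nonzeros in each row. ILP (G) can be solved in time $\Delta^{O(\log\Delta\log\log\Delta)}(n+m)^{O(1)}$, given an oracle for weighted stable set on a graph with odd cycle packing number at most $\log_2\Delta$. Hence the row case is FPT in $\Delta$ if and only if weighted stable set is FPT in the odd cycle packing number.*

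Of the three parts of the question in [10], one is thus settled and the other two coincide. We do not know whether the remaining part has a positive answer.

If the objective does not involve $x$, no oracle is needed. This gives a transposed counterpart of Theorem 2.

**Theorem 6.** *If $N$ is octagonal and $c=\mathbf 0$, then ILP (R) is FPT in $p$.*

The proof of Theorem 4 guesses $y$ modulo $4p$, whereas the modulus $2$ suffices for matchings. Such growth cannot be avoided. A function is *convex extensible* on a set if it agrees there with a convex function.

**Proposition 7.** *For every integer $q\ge1$ there is an octagonal matrix $N$ with $m=O(q^4)$ rows such that $z\mapsto\min\{-\mathbf 1^\top x\mid Nx\le z,\ x\in\mathbb Z^n\}$ is not convex extensible on $\mathbf 1+q\mathbb Z^m$.*

In Appendix A, the method of Theorem 4 also yields an FPT algorithm for variable backdoors to totally $2$-modular programs.

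## 2 Technical Overview

Section 2.1 describes a step that is common to both cases. Sections 2.2 and 2.3 outline the two algorithms.

### 2.1 Reduction to unit coefficients

Suppose that each column of $A$ has at most two nonzeros. Large entries in different rows can then be placed on the diagonal of a triangular submatrix, so that they multiply to a subdeterminant. This observation is used in [10], and we need the following version of it.

**Lemma 8.** *Let $A$ be totally $\Delta$-modular with at most two nonzeros in each column. Let $\delta_i$ be the largest absolute value in row $i$, and let $R=\{i:\delta_i\ge2\}$. Then*

$$|R|\le2\log_2\Delta\qquad\text{and}\qquad\sum_{i\in R}(\delta_i-1)\le2\Delta-2.$$

The second bound counts the backdoor variables in the column case. The first bound, applied to $A^\top$, counts them in the row case.

### 2.2 Two nonzeros per column

A row in $R$ may have many large entries, but these take few distinct values. For each such row and each absolute value, we introduce one variable for the signed sum of the corresponding original variables. This moves all large coefficients into at most $2\Delta-2$ new columns. The old columns then form a generalized matching matrix, and Theorem 2 applies.

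### 2.3 Two nonzeros per row

Here the columns with large entries serve directly as the variables $y$ of (R). We would like to regard the optimum over $x$ as a convex function of $y$, but it is not one. For instance, maximize $x_1+x_2+x_3$ over the integers subject to all three pairwise sums being at most $\zeta$. The optimum is $\lfloor3\zeta/2\rfloor$, which takes the values $0,1,3$ at $\zeta=0,1,2$.

Our aim is to take solutions for the right-hand sides $z-h$ and $z+h$, with $h$ even, and recombine them into two solutions for $z$. We write $v\sqsubseteq w$ if each $v_i$ lies between $0$ and $w_i$.

**Definition 9.** A matrix $N\in\mathbb Z^{m\times n}$ has the *halving property* if for all $d\in\mathbb Z^n$ and $h\in2\mathbb Z^m$ there is a $d'\in\mathbb Z^n$ with

$$d'\sqsubseteq d\qquad\text{and}\qquad Nd'-h\sqsubseteq Nd-2h.$$

The vector $d/2$ satisfies both conditions, so the task is to round it. For difference constraints one rounds all coordinates in the same direction, as in the theory of $\mathrm L^\natural$-convexity [21]. This fails for constraints on sums. We let $d_j\bmod4$ decide the direction instead.

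**Lemma 10.** *Octagonal matrices have the halving property.*

Halving gives midpoint convexity of the optimal value. A lemma from [15] turns this into convex extensibility on a sublattice, where the algorithm of [28] finds a minimum. That algorithm needs finite function values, so we replace the constraints by penalties. Each function value is then obtained from one linear program and one stable set computation on $H(N)$.

## 3 Reduction to unit coefficients

**Proof of Lemma 8.** For each $i\in R$, choose a column $j(i)$ with $|A_{i,j(i)}|=\delta_i$. Form a digraph on $R$ with an arc from $i$ to $i'\ne i$ whenever $A_{i',j(i)}\ne0$. Every out-degree is at most $1$ and there are no loops. The directed cycles are therefore disjoint and have length at least $2$.

Let $R_1$ contain one vertex of each directed cycle, and let $R_2=R\setminus R_1$. Both sets induce acyclic subgraphs.

Fix $s\in\{1,2\}$. The columns $j(i)$ for $i\in R_s$ are distinct, since two rows with the same chosen column form a directed cycle. In a topological order of $R_s$, the submatrix with these rows and columns is triangular. Hence $\prod_{i\in R_s}\delta_i\le\Delta$. This gives $|R_s|\le\log_2\Delta$ and

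$$\sum_{i\in R_s}(\delta_i-1)\le\prod_{i\in R_s}\delta_i-1\le\Delta-1.$$

Adding the bounds for $s=1,2$ proves the lemma. ∎

We also record a standard preprocessing step.

**Lemma 11.** *In time polynomial in the encoding length of $A$, ILP (G) can be reduced to an instance with the same matrix, in which all bounds are finite and all numbers have encoding length polynomial in that of $A$.*

**Proof.** Solve the linear relaxation with the algorithm of Tardos [26]. If it is infeasible, so is the ILP. If it is unbounded, the ILP is unbounded as soon as it is feasible, and we continue with $c=\mathbf0$.

Let $x^*$ be an optimal fractional solution. Hadamard's inequality gives an upper bound $D\ge1$ of polynomial encoding length on the subdeterminants of $A$. By Cook et al. [5], a feasible instance has an optimal solution within $\infty$-distance $nD$ of $x^*$. We translate by $\lfloor x^*\rfloor$ and intersect every domain with $[-nD-1,nD+1]$.

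Each left-hand side is now bounded in absolute value by a number $B$ of polynomial encoding length, so $b$ can be clipped to $[-B-1,B+1]$. Finally, the algorithm of Frank and Tardos [11] replaces $c$ by a vector of polynomial encoding length that orders the integer points of the box in the same way. ∎

## 4 Two nonzeros per column

Summing the variables that share a coefficient is also the idea behind the column reduction in [10], where the values of the sums are enumerated. We keep the sums as variables.

**Proof of Theorem 3.** Apply Lemma 11 and add a slack variable to each inequality. Appending unit columns preserves both assumptions on the matrix, so we may assume that the constraints are $Ax=b$.

Let $R$ and $\delta_i$ be as in Lemma 8. For every $i\in R$ and $\alpha\in\{2,\dots,\delta_i\}$, introduce a free integer variable $y_{i\alpha}$ of cost zero and the equation

$$\sum_{j:\,|A_{ij}|=\alpha}\operatorname{sgn}(A_{ij})\,x_j-y_{i\alpha}=0.$$

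Replace each row $i\in R$ by

$$\sum_{j:\,|A_{ij}|=1}A_{ij}x_j+\sum_{\alpha=2}^{\delta_i}\alpha\,y_{i\alpha}=b_i.$$

The new equations determine $y$ as an integral function of $x$, and substituting it restores the original rows. The two programs are therefore equivalent.

Each nonzero entry of $A$ has become exactly one entry $\pm1$ in the column of the same variable. So the columns of $x$ have $1$-norm at most $2$, and we have an instance of (T). By Lemma 8 it has $p\le2\Delta-2$ variables $y$. Its encoding length is polynomial in $n$, $m$ and $\Delta$. Theorem 2 completes the proof. ∎

The same proof allows further arbitrary columns, whose number is then added to the parameter.

## 5 Two nonzeros per row

We first show that the halving property suffices to handle the variables $y$. We then treat the remaining problem in $x$ and prove Theorem 4 and Corollary 5. The last two subsections prove Theorem 6 and Proposition 7.

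### 5.1 Convexity of the value function

**Proof of Lemma 10.** Let $\chi(s)$ be $0,1,0,-1$ for $s\equiv0,1,2,3\pmod4$, respectively. This function is odd and has period $4$. Put

$$\varepsilon_j=\chi(d_j),\qquad d'=\tfrac12(d+\varepsilon).$$

Since $\varepsilon_j\equiv d_j\pmod2$ and $|\varepsilon_j|\le|d_j|$, the vector $d'$ is integral and $d'\sqsubseteq d$.

Let $r=Nd-2h$. Then $Nd'-h=\frac12(r+N\varepsilon)$, so it suffices to show that $|N_i\varepsilon|\le|r_i|$ for every row $N_i$.

As $N$ is octagonal, we can write $N_id=s+t$, where each of $s$ and $t$ is zero or a signed coordinate of $d$. Because $\chi$ is odd, $N_i\varepsilon=\chi(s)+\chi(t)$. Because $h$ is even, $r_i\equiv s+t\pmod4$. There are three cases.

- If $r_i\equiv0\pmod4$, then $t\equiv-s\pmod 4$, and so $\chi(s)+\chi(t)=0$.
- If $r_i$ is odd, then exactly one of $s$ and $t$ is odd, and so $|\chi(s)+\chi(t)|=1\le|r_i|$.
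- If $r_i\equiv2\pmod4$, then $|\chi(s)+\chi(t)|\le2\le|r_i|$. ∎

Let $l\le u$ be finite, let $\Lambda>0$, and write $s_+=\max\{s,0\}$. For $z\in\mathbb Z^m$ define

$$\Phi_z(x)=c^\top x+\Lambda\sum_{i=1}^m(N_ix-z_i)_+,\qquad F(z)=\min\{\Phi_z(x)\mid l\le x\le u,\ x\in\mathbb Z^n\}.$$

The function $F$ is finite everywhere.

**Lemma 12.** *If $N$ has the halving property, then $2F(z)\le F(z-h)+F(z+h)$ for all $z\in\mathbb Z^m$ and $h\in2\mathbb Z^m$.*

**Proof.** Let $x^-$ and $x^+$ attain $F(z-h)$ and $F(z+h)$. Their residuals are

$$s^-=Nx^--(z-h),\qquad s^+=Nx^+-(z+h).$$

For $d=x^+-x^-$ we have $s^+-s^-=Nd-2h$. Take $d'$ from Definition 9 and put $w=Nd'-h$, so that $w\sqsubseteq s^+-s^-$.

The points $x'=x^-+d'$ and $x''=x^+-d'$ are integral. They lie coordinatewise between $x^-$ and $x^+$, and hence satisfy the bounds. Their residuals with respect to $z$ are

$$Nx'-z=s^-+w,\qquad Nx''-z=s^+-w.$$

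In every row, these two numbers lie between $s_i^-$ and $s_i^+$ and have the same sum as these. By convexity of $s\mapsto s_+$, the total penalty does not increase. The linear cost is unchanged, because $x'+x''=x^-+x^+$. Thus

$$2F(z)\le\Phi_z(x')+\Phi_z(x'')\le F(z-h)+F(z+h).\qquad∎$$

We combine this with two known results. A function $f\colon\mathbb Z^p\to\mathbb R$ is *integer midpoint convex* if $2f(v)\le f(v-w)+f(v+w)$ for all $v,w\in\mathbb Z^p$. The first result is a special case of the main lemma of [15], which builds on Powers and Reznick [23].

**Lemma 13** ([15]). *If $f\colon\mathbb Z^p\to\mathbb R$ is integer midpoint convex, then $v\mapsto f(2p\,v)$ is convex extensible on $\mathbb Z^p$.*

**Theorem 14** ([28]). *Let $f\colon\mathbb Z^p\to\mathbb R$ be convex extensible and given by a comparison oracle. A minimizer of $f$ over the integer points with $\|v\|_2\le\rho$ can be found with $2^{O(p^2\log p)}\log\rho$ comparisons and $2^{O(p^2\log p)}(\log\rho)^{O(1)}$ further operations.*

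Theorem 14 is proved in [28] for the larger class of discrete convic functions. The use of penalties, and of this theorem after guessing remainders, follows Ligthart [19].

**Lemma 15.** *Let $N$ have the halving property, and let $L$ be the encoding length of $(T\ N)$.* *Then ILP (R) can be solved in time $2^{O(p^2\log p)}L^{O(1)}$, given an oracle that minimizes functions $\Phi_z$ over the integer points of a box.*

**Proof.** By adding dummy variables, we may assume that $p\ge2$. By Lemma 11, all bounds are finite and all numbers have encoding length $L^{O(1)}$. We may assume that $l\le u$.

Write the bounds $e\le y\le g$ as additional constraints. This appends zero rows to $N$. The halving property is preserved, because $-h_i\sqsubseteq-2h_i$. Put

$$\rho=p\,(\max\{\|e\|_\infty,\|g\|_\infty\}+1),\qquad Y=4p(\rho+1),\qquad X=\max\{\|l\|_\infty,\|u\|_\infty\}.$$

We search over all vectors

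$$y=t+4p\,v,\qquad t\in\{0,\dots,4p-1\}^p,\quad v\in\mathbb Z^p,\quad\|v\|_2\le\rho.$$

These include every integral $y$ with $e\le y\le g$, and all of them satisfy $\|y\|_\infty\le Y$. For such $y$ and for $l\le x\le u$, the objective is at most $B=\|a\|_1Y+\|c\|_1X$ in absolute value.

Choose $\Lambda=2B+1$. An integral pair $(y,x)$ that violates a constraint violates it by at least $1$, so its penalized cost exceeds $B$. A feasible pair has penalized cost at most $B$. It therefore suffices to minimize $a^\top y+F(b-Ty)$ over the search set. A minimum above $B$ shows infeasibility, and otherwise a minimizing pair is optimal for (R).

Fix $t$ and define

$$f_t(v)=a^\top(t+2v)+F(b-Tt-2Tv).$$

Lemma 12 with $h=2Tw$ shows that $f_t$ is integer midpoint convex. By Lemma 13, the function $v\mapsto f_t(2p\,v)$ is convex extensible. Its value is the penalized optimum for $y=t+4p\,v$. We minimize it with Theorem 14, answering each comparison by two oracle calls. There are $(4p)^p$ choices of $t$, and $\log\rho=L^{O(1)}$. ∎

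### 5.2 Reduction to stable set

It remains to implement the oracle. The next proof adapts two classical tools to the penalized objective. The first is persistency, which is due to Nemhauser and Trotter [22] and is extended to general right-hand sides in [10]. The second is the correspondence between quadratic pseudo-Boolean functions and stable sets, see [4].

**Lemma 16.** *Let $N$ be octagonal and $z\in\mathbb Z^m$. A minimizer of $\Phi_z$ over the integer points of $[l,u]$ can be found in polynomial time with one weighted stable set computation on $H(N)$.*

**Proof.** We write $\Phi=\Phi_z$ and proceed in three steps.

**Claim.** *A half-integral minimizer $x^*$ of $\Phi$ over the real box $[l,u]$ can be computed in polynomial time.*

*Proof.* Compute an optimal vertex $(x^*,s^*)$ of

$$\min\{c^\top x+\Lambda\mathbf1^\top s\mid s\ge\mathbf0,\ s\ge Nx-z,\ l\le x\le u\}.$$

Consider the system formed by the bounds that are tight at $x^*$ and the equations $N_ix=z_i$ that hold at $x^*$. Its only solution is $x^*$. Otherwise we could move $x^*$ slightly in two opposite directions and adjust $s^*$ linearly, which is impossible at a vertex.

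Put $\xi_j=\sin(2\pi x_j^*)$. If $\pm x_j^*\pm x_{j'}^*$ is an integer, then $\pm\xi_j\pm\xi_{j'}=0$ with the same signs. If $x_j^*$ or $2x_j^*$ is an integer, then $\xi_j=0$. So $\xi$ solves the homogeneous version of the system, and hence $\xi=\mathbf0$. This means that $x^*$ is half-integral. ◁

Let $J$ be the set of coordinates in which $x^*$ is not integral.

**Claim.** *Some integral minimizer $x$ satisfies $\|x-x^*\|_\infty\le\frac12$.*

*Proof.* The directional derivative of $\Phi$ at $x^*$ is

$$\Phi'(d)=c^\top d+\Lambda\sum_i\psi_i(N_id),\qquad
\psi_i(s)=\begin{cases}s&\text{if }N_ix^*>z_i,\\ s_+&\text{if }N_ix^*=z_i,\\ 0&\text{if }N_ix^*<z_i.\end{cases}$$

Convexity gives $\Phi(x^*+d)\ge\Phi(x^*)+\Phi'(d)$. Optimality gives $\Phi'(d)\ge0$ whenever $x^*+d$ lies in the box.

Let $x$ be any integral minimizer and put $d=x-x^*$. Define $d'_j=\frac12\operatorname{sgn}(d_j)$ for $j\in J$ and $d'_j=0$ otherwise. Let $d''=d-d'$. Then $d',d''\sqsubseteq d$, so $x^*+d'$ and $x^*+d''$ lie in the box. The point $x^*+d'$ is integral.

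We first check that $\Phi'(d)=\Phi'(d')+\Phi'(d'')$. Only the rows with $N_ix^*=z_i$ are nonlinear. Such a row either contains no variable from $J$, or it is a sum of two signed variables from $J$, possibly the same one twice. In the first case $N_id'=0$. In the second case, $N_id'=0$ if the two corresponding terms of $N_id$ have opposite signs. If they have the same sign, then $N_id'$ and $N_id''$ both have this sign or vanish. In all cases $\psi_i(N_id)=\psi_i(N_id')+\psi_i(N_id'')$.

Next we check that $\Phi(x^*+d')=\Phi(x^*)+\Phi'(d')$. It suffices that $|N_id'|\le|N_ix^*-z_i|$ for every row with $N_ix^*\ne z_i$. If $N_ix^*$ is an integer, the left side is at most $1$ and the right side is at least $1$. Otherwise the row contains exactly one variable from $J$, with coefficient $\pm1$. Then the left side is $\frac12$ and the right side is at least $\frac12$.

Together these facts give

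$$\Phi(x^*+d')=\Phi(x^*)+\Phi'(d')\le\Phi(x^*)+\Phi'(d)\le\Phi(x).$$

So $x^*+d'$ is an integral minimizer. ◁

We may thus put $x_j=x_j^*$ for $j\notin J$ and $x_j=\lfloor x_j^*\rfloor+\beta_j$ for $j\in J$, with Boolean $\beta_j$. For uniformity, let $\beta_j$ be a dummy variable for $j\notin J$. Then $-\Phi$ is a multilinear polynomial in $\beta$ of degree at most $2$.

Quadratic terms come only from rows with two nonzeros in columns $j,j'\in J$. The penalty of such a row is $\theta(\sigma\beta_j+\sigma'\beta_{j'})$, where $\theta$ is convex and $\sigma,\sigma'\in\{-1,1\}$ are the two entries. The coefficient of $\beta_j\beta_{j'}$ in this penalty is

$$\begin{cases}\theta(2\sigma)-2\theta(\sigma)+\theta(0)\ge0&\text{if }\sigma=\sigma',\\ 2\theta(0)-\theta(1)-\theta(-1)\le0&\text{if }\sigma=-\sigma'.\end{cases}$$

Let $q_i$ be the absolute value of this coefficient, and let $q_i=0$ for all other rows. The row contributes $-q_i\beta_j\beta_{j'}$ to $-\Phi$ in the first case and $+q_i\beta_j\beta_{j'}$ in the second.

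Give weight $q_i$ to each internal vertex of the path of row $i$ in $H(N)$. The column vertices are pairwise nonadjacent, so every Boolean vector $\beta$ selects a stable set of them. The best extension of this set along the path of row $i$ has weight

$$\begin{cases}q_i(1-\beta_j\beta_{j'})&\text{for a path of length }3,\\ q_i(1-\beta_j)(1-\beta_{j'})&\text{for a path of length }2.\end{cases}$$

These expressions have exactly the required quadratic terms. We choose the weights of the column vertices so that the linear terms agree as well. Then the best stable set extending $\beta$ has weight $-\Phi$ plus a constant. A maximum weight stable set therefore yields a minimizer. ∎

**Proof of Theorem 4.** Combine Lemmas 10, 15 and 16. The zero rows appended in Lemma 15 do not change $H(N)$. ∎

**Proof of Corollary 5.** Write each equation as two inequalities, which does not change the largest subdeterminant. Let $T$ consist of the columns of $A$ that contain an entry of absolute value at least $2$, and let $N$ consist of the other columns. Then $N$ is octagonal, and Lemma 8 applied to $A^\top$ gives $p\le2\log_2\Delta$. The running time follows from Theorem 4.

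It remains to bound $\operatorname{ocp}(H(N))$. An odd cycle of $H(N)$ consists of the paths of $s\ge2$ rows. After renumbering, these rows are $\sigma_ix_i+\tau_ix_{i+1}$, with indices modulo $s$. The cycle is odd, so an odd number of them satisfy $\sigma_i=\tau_i$. Their submatrix on the columns $1,\dots,s$ has determinant

$$\Big(\prod_i\sigma_i\Big)\Big(1-\prod_i\frac{-\tau_i}{\sigma_i}\Big)=\pm2.$$

Vertex-disjoint cycles give diagonal blocks of one square submatrix of $N$. Hence $2^{\operatorname{ocp}(H(N))}\le\Delta$.

An FPT algorithm for weighted stable set thus gives one for the row case. Conversely, the standard stable set ILP of a graph $G$ has two nonzeros in each row and is totally $2^{\operatorname{ocp}(G)}$-modular [12]. ∎

### 5.3 Feasibility with few arbitrary variables

Lemma 16 cannot be used for Theorem 6, because minimizing the penalties is NP-hard in general. Instead we describe the feasible right-hand sides in each parity class by a linear system, in analogy with the polyhedra in [17].

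Let $N$ be octagonal without zero rows. Define $x_{-j}=-x_j$ and call $\pm1,\dots,\pm n$ the *literals*. Row $i$ of $Nx\le z$ can be written as

$$x_k+x_{k'}\le\mu_iz_i$$

for literals $k$ and $k'$. Here $\mu_i=2$ if the row has a single entry $\pm1$, and $\mu_i=1$ otherwise.

The digraph $D$ on the literals has arcs $(-k',k)$ and $(-k,k')$ of length $\mu_iz_i$ for this row. For every solution $x$, a walk from $k$ to $k'$ has length at least $x_{k'}-x_k$.

**Theorem 17** ([16], see also [3]). *For integral $z$, the system $Nx\le z$ has an integral solution if and only if $D$ has no negative cycle and there is no $j$ for which $\operatorname{dist}(-j,j)$ and $\operatorname{dist}(j,-j)$ are odd and sum to zero. A solution can be found in polynomial time.*

**Lemma 18.** *For every $r\in\mathbb Z^m$ one can construct in polynomial time a linear system in $z$ and further real variables with the following property. If $z\equiv r\pmod2$, then the system is solvable for this $z$ if and only if $Nx\le z$ has an integral solution.*

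**Proof.** Let $D_r$ have the vertices $(k,s)$, where $k$ is a literal and $s\in\mathbb Z/2\mathbb Z$. Each arc $(k,k')$ of $D$ that comes from row $i$ gives the two arcs from $(k,s)$ to $(k',s+\mu_ir_i)$, of length $\mu_iz_i$. If $z\equiv r\pmod2$, then the walks from $(k,0)$ to $(k',1)$ correspond to the walks of odd length from $k$ to $k'$ in $D$.

For each literal $k$, introduce a real potential $\varphi_k$ on the vertices of $D_r$. Require that $\varphi_k$ increases along each arc by at most the length of that arc. For each $j\in\{1,\dots,n\}$, require in addition

$$\varphi_j(j,1)-\varphi_j(-j,0)+\varphi_{-j}(-j,1)-\varphi_{-j}(j,0)\ge2.$$

All these constraints are linear in $z$ and $\varphi$.

Potentials exist if and only if $D_r$ has no negative cycle. This holds if and only if $D$ has none, since a cycle of $D$ traversed twice lifts to a closed walk of $D_r$. In that case, the supremum of a potential difference is the corresponding distance, possibly $\infty$. So the system is solvable exactly if

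1. $D$ has no negative cycle, and
2. for each $j$, any odd walk from $-j$ to $j$ and any odd walk from $j$ to $-j$ have total length at least $2$.

If $x$ is an integral solution, then the first condition holds, and the two odd walks have lengths at least $2x_j+1$ and $-2x_j+1$. So the second condition holds too. Conversely, the two conditions exclude both obstructions in Theorem 17. ∎

**Proof of Theorem 6.** Apply Lemma 11 and write the bounds on $x$ as rows, so that $N$ stays octagonal. Rows in which $N$ vanishes are linear constraints on $y$, and we keep them as they are.

For each $t\in\{0,1\}^p$, substitute $y=t+2v$. Then $z=b-Ty$ is congruent to $r=b-Tt$ modulo $2$. Replace the variables $x$ and their constraints by the system from Lemma 18. The result is a mixed integer linear program of polynomial size whose only integer variables are the $p$ coordinates of $v$. It can be solved in FPT time by Lenstra's algorithm [18].

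We take the best $y$ over the $2^p$ choices of $t$ and recover $x$ by Theorem 17. ∎

### 5.4 No constant modulus for optimization

Lemma 18 shows that the modulus $2$ suffices for feasibility. For optimal values, Lemma 12 gives only midpoint convexity, and the following example shows that more cannot be expected from a constant modulus.

**Proof of Proposition 7.** Put $s=q+2$ and $n=\binom s2+1$. Let $N$ be the edge-vertex incidence matrix of $K_n$, which has $m=\binom n2=O(q^4)$ rows. Let $f$ be the function in the statement. It is finite, because the system is always feasible and the sum of all rows bounds $\mathbf1^\top x$ from above.

First we show that $f(\mathbf1)=-1$. A unit vector is feasible. If the largest entry of a feasible $x$ is $\alpha\ge1$, then all other entries are at most $1-\alpha$, so $\mathbf1^\top x\le\alpha+(n-1)(1-\alpha)\le1$. If $\alpha\le0$, then $\mathbf1^\top x\le0$.

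Now choose a set $S$ of $s$ vertices and a vertex $w\notin S$. Let $\hat x$ be $1$ on $S$, $-q$ on $w$ and $0$ elsewhere. Let $\hat z$ be $1+q$ on the edges inside $S$, $1-q$ on the edges at $w$, and $1$ on all other edges. Then $\hat z\equiv\mathbf1\pmod q$ and $N\hat x\le\hat z$. Hence $f(\hat z)\le-(s-q)=-2$.

There are $\binom s2=n-1$ edges inside $S$ and $n-1$ edges at $w$, so the entries of $\hat z$ have mean $1$. The average of the images of $\hat z$ under all permutations of the vertices is therefore $\mathbf1$. Each image lies in $\mathbf1+q\mathbb Z^m$ and has value at most $-2$, while $f(\mathbf1)=-1$. This rules out a convex extension. ∎

Consequently, a modulus that gives convex extensibility on all $p$-dimensional subspaces, for all octagonal matrices, must be $\Omega(p^{1/4})$.

## 6 Concluding notes and open problems

We have shown that totally $\Delta$-modular ILPs with two nonzeros per column are FPT in $\Delta$. With two nonzeros per row, the large coefficients can also be handled in FPT time, and what remains is exactly the weighted stable set problem with bounded odd cycle packing number. Whether that problem is FPT is the part of the question in [10] that we leave open.

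The dependence on $\Delta$ in Theorem 3 is slightly more than exponential. It cannot be polynomial in $\log\Delta$ unless $\mathrm P=\mathrm{NP}$, because a single row expresses subset sum. We do not know whether it can be polynomial in $\Delta$.

Finally, the modulus in Theorem 4 lies between $\Omega(p^{1/4})$ and $4p$. It would be interesting to determine its order, and to find further classes of matrices with the halving property.

## A Variable backdoors to totally 2-modular programs

Lemma 15 does not require $N$ to be sparse. We use it here for totally $2$-modular matrices with any number of nonzeros.

**Theorem 19.** *If $N$ is totally $2$-modular, then ILP (R) can be solved in time $2^{O(p^2\log p)}L^{O(1)}$, where $L$ is the encoding length of $(T\ N)$.*

We need the following result of Veselov and Chirkov.

**Theorem 20** ([27]). *Let $B$ be an integer matrix of full column rank whose maximal minors are at most $2$ in absolute value, and let $b$ be integral. If $\{x:Bx\le b\}$ is full-dimensional, then it contains an integer point.*

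**Lemma 21.** *Totally $2$-modular matrices have the halving property.*

**Proof.** Given $d\in\mathbb Z^n$ and $h\in2\mathbb Z^m$, let

$$Q=\{\xi\in\mathbb R^n:\xi\sqsubseteq d,\ N\xi-h\sqsubseteq Nd-2h\}.$$

This polytope is defined by an integral lower and upper bound on each row of the totally $2$-modular matrix $\hat N=\binom IN$. The point $d/2$ lies halfway between the two bounds of every row. So the affine hull of $Q$ is given by the rows whose two bounds coincide. The right-hand side of each such equation is $0$ or an entry of $h$, and is therefore even.

Choose a maximal linearly independent set of these rows, forming a matrix $E$ with $s$ rows. It has an $s\times s$ minor equal to $\pm1$ or $\pm2$. Since the right-hand sides are even, Cramer's rule gives an integer point $\xi^0$ in the affine hull. If $s=n$, then $\xi^0\in Q$ and we are done.

Otherwise, take a unimodular matrix $(U_1\ U_2)$ with $EU_1$ nonsingular and $EU_2=0$. The map $v\mapsto\xi^0+U_2v$ sends $\mathbb R^{n-s}$ bijectively onto the affine hull and sends integer points to integer points. The preimage of $Q$ is a full-dimensional polytope, defined by integral bounds on the rows of $\hat NU_2$. This matrix has full column rank. For any matrix $E'$ consisting of $n-s$ rows of $\hat N$,

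$$|\det(EU_1)|\cdot|\det(E'U_2)|=\Big|\det\begin{pmatrix}E\\E'\end{pmatrix}\Big|\le2.$$

Thus all maximal minors of $\hat NU_2$ are at most $2$ in absolute value. By Theorem 20 the preimage contains an integer point, and its image is the required vector $d'$. ∎

**Proof of Theorem 19.** By Lemmas 15 and 21, it suffices to minimize $\Phi_z$. This is the ILP

$$\min\{c^\top x+\Lambda\mathbf1^\top s\mid Nx-s\le z,\ s\ge\mathbf0,\ l\le x\le u,\ x\text{ and }s\text{ integral}\}.$$

Its constraint matrix arises from $N$ by appending zero rows and signed unit rows and columns, so it is totally $2$-modular. The algorithm of [2] solves it in strongly polynomial time. ∎
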